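# Koszulness of operads sharing a suboperad

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fibered coproduct of Koszul operads over a Koszul operad is Koszul whenever the factors are free as left modules over the base. This answers a question of Laubie. We also prove a converse: every Koszul base has an explicit Koszul extension whose fibered coproduct with another Koszul extension is Koszul exactly when the latter is left free. The method gives a normal form and a Mayer–Vietoris sequence without any Koszulness assumption, and it applies to families of structures indexed by a coalgebra.

## Introduction

Amalgamated products are among the oldest ways of building algebraic objects with controlled properties. For groups, Schreier gave a normal form [14], and Whitehead showed that an amalgam along injective morphisms is a homotopy pushout [16]. For rings injectivity is not enough, and one asks that the factors be flat or free over the base [6, 8].

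For operads, the fibered coproduct $P\vee_RQ$ encodes algebras with a $P$-structure and a $Q$-structure inducing the same $R$-structure. Left and right modules over an operad are very different objects, so it is not clear which kind of freeness should matter.

Laubie [11] studied the operad $\bigvee^n_{\mathrm{Lie}}\mathrm{PreLie}$ of $n$ pre-Lie products with a common commutator, which acts on the vector fields of a manifold with $n$ flat torsion-free connections. Using Greg trees and Gröbner bases, he proved that it is Koszul and free on both sides over $\bigvee^{n-1}_{\mathrm{Lie}}\mathrm{PreLie}$. He also observed that $\bigvee^2_{\mathrm{Lie}}\mathrm{Poiss}$ is not Koszul, although $\mathrm{Poiss}$ is a free right $\mathrm{Lie}$-module. At the end of his Section 5 he suggested that left freeness should preserve Koszulness in general, and left this open. We show that it does, and that the condition is optimal.

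Several ingredients have precedents.

- The unfibered case is classical: see [3] for algebras and [13, Section 8.6] for operads.
- Baader and Tinelli [2] obtained normal forms for unions of equational theories sharing "constructors", a set-theoretic counterpart of left freeness.
- Homological criteria for freeness like Proposition 2.3 are standard, see for instance [10].
- The induction in Proposition 2.4 is in the spirit of the Koszul filtrations of [7].

**Organization of the paper.** Section 1 fixes the conventions. In Section 2 we introduce our main tool, a complex of trees with a condition on the root. Write $P_i\cong R\circ(I\oplus X_i)$ for a free left $R$-module, where $I$ is the unit species. In Section 3 we show:

**Theorem 3.1.** *A fibered coproduct of left free extensions $P_i$ of $R$ is a homotopy colimit. It is left free over $R$ and over every partial coproduct, with generators given by alternating trees labeled by the $X_i$.*

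In Section 4 we answer Laubie's question:

**Theorem 4.1.** *Let the $P_i$ be left free over a Koszul operad $R$. Their fibered coproduct is Koszul if and only if every $P_i$ is Koszul.*

In Section 5 we attach an operad $C\otimes_RP$ to any morphism $R\to P$ and any finite-dimensional cocommutative coalgebra $C$. For $\mathrm{Lie}\to\mathrm{PreLie}$ these are the generalized Greg operads of [11].

**Theorem 5.2.** *If $P$ is left free over $R$, then $C\otimes_RP$ is left free over $C'\otimes_RP$ for every subcoalgebra $C'$, and its underlying species depends on $C$ only through $\dim C$. It is Koszul if $R$ and $P$ are.*

Section 6 contains the converse:

**Theorem 6.3.** *Let $R\to P$ be an injective morphism of Koszul operads. Then $P$ is left free over $R$ if and only if $P\vee_RQ$ is Koszul for every Koszul operad $Q$ that is left free over $R$. It suffices to test one explicit operad $Q_R$.*

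In Section 7 we return to pre-Lie products. We recover the left generators found in [11], and we determine the species of right generators, which is the question closing that paper. The right freeness and Nielsen–Schreier theorems of [11] are not generalized here.

## 1. Recollections on modules and models

The base field $\Bbbk$ has characteristic $0$. We refer to [4] for species and to [13] for operads. Species are linear, vanish on the empty set, and carry a non-negative weight grading. We write $\circ$ for the composition product, $\cdot$ for the Cauchy product, $nS$ for the sum of $n$ copies of $S$, and $\mathcal F$ for the free operad. Both products satisfy the Künneth formula, and short exact sequences of species split.

Operads are weight graded, with weight zero part $I$ and positive part $\bar P$. Morphisms preserve the weight. Every operad with $P(0)=0$ and $P(1)=\Bbbk$ is of this kind, with weight equal to the arity minus one. In particular, these conventions are no restriction for binary operads.

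Given a morphism $R\to P$, we say that $P$ is *left free* over $R$ if $P\cong R\circ(I\oplus X)$ as a left $R$-module, for a species $X$ of positive weight. The morphism is then injective, and $I\oplus X$ is isomorphic to $I\circ_RP$, the cokernel of the action $\bar R\circ P\to P$. A composite of left free morphisms is left free.

**Lemma 1.1.** *Put $Y=I\circ_RP$ and choose a section of $P\to Y$. The induced morphism of left modules $\varphi:R\circ Y\to P$ is surjective, and it is bijective if and only if $P$ is left free. If $P$ is not left free, then $\bar R\circ_RP\to P$ is not injective.*

*Proof.* Surjectivity follows by induction on the weight. If $P$ is a free module, filter both sides by the weight of the factor $R$. Then $\varphi$ is bijective on the associated graded species, hence bijective. The converse is clear.

Otherwise, let $n$ be the smallest weight in which $\varphi$ has a kernel. This kernel lies in $\bar R\circ Y$. For a left module $M$, the weight $n$ part of $\bar R\circ_RM$ only involves $M$ in weights less than $n$. Hence
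$$\bar R\circ Y=\bar R\circ_R(R\circ Y)\longrightarrow\bar R\circ_RP$$
is bijective in weight $n$, and the last claim follows. ∎

Complexes are in non-negative homological degrees, and differentials preserve the weight. A complex is *discrete* if its homology is concentrated in degree $0$. If a complex has a filtration, finite in each weight, with discrete quotients, then it is discrete and its $H_0$ is the sum of those of the quotients.

A *quasi-free operad* is a dg operad $\mathsf A=(\mathcal F(V),d)$ with $V$ of positive weight. A *quasi-free suboperad* is generated by a subspecies $W\subset V$ with $dW\subset\mathcal F(W)$. We call $\mathsf A$ a *model* of $P$ if it is discrete and $H_0\mathsf A=P$. A model is *linear* if its generators of degree $j$ have weight $j+1$. We use the following standard facts, see [13, Chapters 6 and 7].

**(M1)** Given $R\to P$, every model of $R$ is a quasi-free suboperad of a model of $P$, compatibly with the morphism. One adds generators by induction on the weight.

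**(M2)** The homology of $V$ for the linear part of the differential of a model is the reduced bar homology of $P$, shifted by one. We denote it by $\mathrm{HQ}_*(P)$. The operad $P$ is Koszul if and only if $\mathrm{HQ}_j(P)$ is concentrated in weight $j+1$ for all $j$, and this holds if and only if $P$ has a linear model. In that case the cobar construction $\Omega P^{\text{¡}}$ is a linear model.

A morphism of Koszul operads that is injective in weight one induces an inclusion $R^{\text{¡}}\subset P^{\text{¡}}$, because these are subcooperads of the cofree cooperads on the generators. So $\Omega R^{\text{¡}}$ is a quasi-free suboperad of $\Omega P^{\text{¡}}$.

**(M3)** If $S$ is Koszul with generators $V_1$ and relations $V_2$, its Koszul complex gives an exact sequence of right $S$-modules
$$V_3\circ S\longrightarrow V_2\circ S\longrightarrow V_1\circ S\longrightarrow\bar S\longrightarrow0,$$
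where $V_3$ has weight three.

## 2. The root complex

Let $\mathsf B=(\mathcal F(W),d)$ be a quasi-free suboperad of $\mathsf A=(\mathcal F(W\oplus U),d)$. The trees whose root is labeled by $W$ span a dg right submodule $W\circ\mathsf A$ of $\bar{\mathsf A}$.

**Definition 2.1.** The *root complex* is the dg right $\mathsf A$-module
$$Z(\mathsf A/\mathsf B)=\bar{\mathsf A}/(W\circ\mathsf A).$$

Its underlying graded species is $U\circ\mathsf A$. To differentiate a tree, one applies $d$ and discards the terms whose root is labeled by $W$. The root complex vanishes in weight zero. With $R=H_0\mathsf B$ and $P=H_0\mathsf A$, we have
$$I\circ_RP=I\oplus H_0Z(\mathsf A/\mathsf B).$$

**Lemma 2.2.** *Let $N$ be a dg right $\mathsf B$-module and put $Z=Z(\mathsf A/\mathsf B)$. Then $N\circ_{\mathsf B}\mathsf A$ has a filtration, finite in each weight, with associated graded complex $N\circ(I\oplus Z)$.*

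*In particular, suppose that $N$ is discrete and vanishes in weight zero. If $Z$ is discrete in weights less than $n$, then $N\circ_{\mathsf B}\mathsf A$ is discrete in weights at most $n$.*

*Proof.* Every tree has a largest subtree, possibly trivial, that starts at the root and has all its vertices labeled by $W$. The branches grafted on it are trivial or have their root in $U$. Forgetting differentials, this gives
$$\mathsf A=\mathsf B\circ(I\oplus U\circ\mathsf A),\qquad N\circ_{\mathsf B}\mathsf A=N\circ(I\oplus U\circ\mathsf A).$$

Let $F^p$ be the part where the factor $N$ has weight at least $p$. In the differential of a branch, a term with root in $W$ moves an element of $\bar{\mathsf B}$ into $N$, so it raises the filtration. The remaining terms give the differential of $Z$. This proves the first claim.

For the second, the weight $n$ part of $N\circ(I\oplus Z)$ only involves $Z$ in weights less than $n$, so the Künneth formula applies. ∎

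**Proposition 2.3.** *Assume that $\mathsf B$ is discrete. Then $Z(\mathsf A/\mathsf B)$ is discrete if and only if $\mathsf A$ is discrete and $H_0\mathsf A$ is left free over $H_0\mathsf B$.*

*Proof.* Keep the notation $R$, $P$, $Z$ above. Lift $Y=I\oplus H_0Z$ to a subspecies of the degree zero part of $\mathsf A$. This gives morphisms of complexes
$$\phi:\mathsf B\circ Y\to\mathsf A,\qquad\psi:Y\to I\oplus Z.$$
The complex $Z$ is discrete if and only if $\psi$ is a quasi-isomorphism. By Lemma 1.1, the other condition holds if and only if $\phi$ is a quasi-isomorphism.

Filter both sides of $\phi$ by the weight of the factor $\mathsf B$, as in Lemma 2.2. Then $\operatorname{gr}\phi=\mathsf B\circ\psi$. So $\phi$ is a quasi-isomorphism if $\psi$ is.

Conversely, suppose that $\phi$ is a quasi-isomorphism and that $\psi$ is one in weights less than $n$. In weight $n$, the maps $\operatorname{gr}^p\phi$ with $p\geq1$ are quasi-isomorphisms, hence so is $F^1\phi$. By the five lemma, so is $\operatorname{gr}^0\phi=\psi$. We conclude by induction. ∎

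Consider now quasi-free suboperads $\mathsf B\subset\mathsf A_i\subset\mathsf A$, for $i$ in a set $J$, and put
$$Z_i=Z(\mathsf A_i/\mathsf B)\circ_{\mathsf A_i}\mathsf A .$$
We say that a complex is *built from the $Z_j$* if it has a finite filtration whose quotients are direct sums of copies of the complexes $Z_j$.

**Proposition 2.4.** *Suppose that, for every $i$, the complex $Z(\mathsf A_i/\mathsf B)$ is discrete and $Z(\mathsf A/\mathsf A_i)$ is built from the $Z_j$. Then every $Z_i$ is discrete, and*
$$H_0Z_i\cong H_0Z(\mathsf A_i/\mathsf B)\circ\bigl(I\oplus H_0Z(\mathsf A/\mathsf A_i)\bigr).$$

*Proof.* Assume that all the $Z_j$ are discrete in weights less than $n$. Then so are all the $Z(\mathsf A/\mathsf A_i)$. Apply Lemma 2.2 to $\mathsf A_i\subset\mathsf A$ and $N=Z(\mathsf A_i/\mathsf B)$. It shows that $Z_i$ is discrete in weight $n$, which completes the induction. The formula follows from the same filtration. ∎

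## 3. Normal forms in fibered coproducts

Let $(P_i)_{i\in J}$ be operads that are left free over $R$, with $P_i\cong R\circ(I\oplus X_i)$. For $K\subset J$, let $P_K$ be the fibered coproduct over $R$ of the $P_i$ with $i\in K$. Thus $P_\varnothing=R$, and we put $P=P_J$.

By induction on the weight, the equations
$$T_i\cong X_i\circ\Bigl(I\oplus\bigoplus_{j\neq i}T_j\Bigr)\tag{1}$$
have a unique solution in species of positive weight, up to isomorphism. The species $T_i$ is spanned by *alternating trees*: each vertex is labeled by some $X_j$, the root is labeled by $X_i$, and adjacent vertices have different indices.

**Theorem 3.1.** *The operad $P$ is the homotopy colimit of the diagram $(R\to P_i)_{i\in J}$. For every $K\subset J$ there is an isomorphism of left $P_K$-modules*
$$P\cong P_K\circ\Bigl(I\oplus\bigoplus_{i\notin K}T_i\Bigr).$$
*In particular, the morphisms $P_K\to P$ are injective.*

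*Proof.* Choose a model $\mathsf B=(\mathcal F(W),d)$ of $R$. By (M1), extend it to models $\mathsf A_i=(\mathcal F(W\oplus U_i),d)$ of the $P_i$. Let
$$\mathsf A_K=\Bigl(\mathcal F\bigl(W\oplus\textstyle\bigoplus_{i\in K}U_i\bigr),d\Bigr),\qquad\mathsf A=\mathsf A_J .$$
The operad $\mathsf A$ computes the homotopy colimit. Since $H_0$ is a left adjoint, $H_0\mathsf A_K=P_K$.

The differential of an element of $U_i$ lies in $\mathsf A_i$, so all its trees have their root in $W\oplus U_i$. Hence the root complex splits according to the label of the root:
$$Z(\mathsf A/\mathsf A_K)=\bigoplus_{i\notin K}U_i\circ\mathsf A=\bigoplus_{i\notin K}Z_i.\tag{2}$$

By Proposition 2.3, each $Z(\mathsf A_i/\mathsf B)$ is discrete, with homology $X_i$. Equation (2) for $K=\{i\}$ gives the other hypothesis of Proposition 2.4. So the $Z_i$ are discrete and their homologies satisfy (1). Thus $H_0Z_i\cong T_i$.

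Equation (2) for $K=\varnothing$ and Proposition 2.3 now show that $\mathsf A$ is discrete, which is the first claim. The same argument applies to any subfamily, so $\mathsf A_K$ is discrete too. Proposition 2.3 for $\mathsf A_K\subset\mathsf A$, together with (2), gives the second claim. ∎

**Corollary 3.2.** *For $J=\{1,2\}$ there is a long exact sequence*
$$\cdots\to\mathrm{HQ}_j(R)\to\mathrm{HQ}_j(P_1)\oplus\mathrm{HQ}_j(P_2)\to\mathrm{HQ}_j(P)\to\mathrm{HQ}_{j-1}(R)\to\cdots$$

*Proof.* Apply (M2) to the exact sequence of complexes of generators
$$0\to W\to(W\oplus U_1)\oplus(W\oplus U_2)\to W\oplus U_1\oplus U_2\to0.\qquad∎$$

**Corollary 3.3.** *Suppose that $J$ is finite, and that the $P_i$ have finite-dimensional components with $P_i(1)=\Bbbk$. Let $g_S$ be the compositional inverse of the exponential generating series $f_S$. Then*
$$g_P=g_R+\sum_i(g_{P_i}-g_R).$$

*Proof.* Theorem 3.1 gives $g_R\circ f_P=t+\sum_jf_{T_j}$ and $(g_{P_i}-g_R)\circ f_P=-f_{T_i}$. Add these equalities. ∎

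## 4. Koszul dual and Koszulness

We keep the notation of Section 3.

**Theorem 4.1.** *Let the $P_i$ be left free over a Koszul operad $R$. Then $P$ is Koszul if and only if every $P_i$ is Koszul. In that case $P^{\text{¡}}$ is the sum of the cooperads $P_i^{\text{¡}}$ amalgamated along $R^{\text{¡}}$.*

*Proof.* Suppose that the $P_i$ are Koszul. By (M2), we may take $\mathsf B=\Omega R^{\text{¡}}$ and $\mathsf A_i=\Omega P_i^{\text{¡}}$ in the proof of Theorem 3.1. Then $\mathsf A$ is the cobar construction of the amalgamated sum. It is a model of $P$ by that theorem, and it is linear. So $P$ is Koszul, with the stated Koszul dual.

Conversely, suppose that $P$ is Koszul. Call a graded species *diagonal* if its degree $j$ part has weight $j+1$. Let $V$ and $V_i$ be the complexes of generators of $\mathsf A$ and $\mathsf A_i$, so that $V/W=\bigoplus_iV_i/W$.

Since $R\to P$ is injective, (M2) shows that $H(W)\to H(V)$ is injective. Hence $H(V/W)$ is a quotient of $H(V)$ and is diagonal. Each summand $H(V_i/W)$ is then diagonal, and so is $H(W)$. By the long exact sequence, $H(V_i)$ is diagonal. ∎

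For finitely many finitely generated factors, this says that $P^!$ is the fiber product of the $P_i^!$ over $R^!$. Since the conclusion of Theorem 3.1 is again a left freeness statement, the theorem can be iterated.

**Corollary 4.2.** *Let $(P_p)$ be a diagram of Koszul operads indexed by a finite poset with a least element. Suppose that, for every other element $p$, the operad $P_p$ is left free over $P_{<p}=\operatorname{colim}_{q<p}P_q$. Then the colimit of the diagram is Koszul, and it is left free over each $P_p$.*

*Proof.* For a nonempty lower set $K$, let $P_K$ be the colimit over $K$. We show by induction on $|K'|$ that $P_{K'}$ is Koszul and left free over $P_K$, for all nonempty lower sets $K\subset K'$.

We may assume $K\neq K'$, since the case of one element is trivial. Choose $p$ maximal in $K'\setminus K$. Then
$$P_{K'}=P_{K'\setminus\{p\}}\vee_{P_{<p}}P_p .$$
By induction, $P_{<p}$ and $P_{K'\setminus\{p\}}$ are Koszul, and the latter is left free over both $P_{<p}$ and $P_K$. Theorems 3.1 and 4.1 conclude. ∎

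**Example 4.3.** The following morphisms of Koszul operads are left free:

- $\mathrm{Lie}\to\mathrm{PreLie}$, by [5, 9];
- $\mathrm{Lie}\to\mathrm{PostLie}=\mathrm{Lie}\circ\mathrm{Mag}$, by [15];
- $\mathrm{Ass}\to\mathrm{Dend}$, by [12];
- $\mathrm{Com}\to\mathrm{Poiss}=\mathrm{Com}\circ\mathrm{Lie}$;
- $\mathrm{Com}\to\mathrm{Zinb}$, because shuffle algebras are free commutative algebras.

Hence every fibered coproduct of operads of this list over their common base is Koszul, with any number of copies of each. This covers the positive examples of [11]. It also covers $\bigvee^n_{\mathrm{Ass}}\mathrm{Dend}$ and mixed coproducts such as $\mathrm{PreLie}\vee_{\mathrm{Lie}}\mathrm{PostLie}$ and $\mathrm{Poiss}\vee_{\mathrm{Com}}\mathrm{Zinb}$.

## 5. Generalization to coalgebras

Let $C$ be a finite-dimensional counital cocommutative coalgebra, with dual algebra $C^*$. For an operad $S$ under $R$, put $S^C=I\oplus(C^*\otimes\bar S)$. This is again an operad under $R$, through the unit of $C^*$.

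**Definition 5.1.** For a morphism $R\to P$, the operad $C\otimes_RP$ is the operad under $R$ defined by
$$\operatorname{Hom}_R(C\otimes_RP,S)=\operatorname{Hom}_R(P,S^C),$$
where $\operatorname{Hom}_R$ denotes morphisms of operads under $R$.

This is a relative operadic form of the Sweedler product of [1]. An algebra over $C\otimes_RP$ is an $R$-algebra $A$, together with a $C^*$-linear $P$-algebra structure on $C^*\otimes A$ that extends the $R$-structure. For example:

- $C=0$ gives $R$, and $C^*=\Bbbk^n$ gives $\bigvee^n_RP$.
- $C^*=\Bbbk[t]/(t^n)$ gives $P$-algebras with a deformation of order $n-1$ that leaves the $R$-structure unchanged.
- Take $\mathrm{Lie}\to\mathrm{PreLie}$, and let $C$ be obtained by adjoining a counit to a coalgebra $V$. The product is $x+\sum_ke_k^*\otimes g^k$, with each $g^k$ symmetric. Expanding the pre-Lie identity gives the quadratic presentation of Laubie's operad $\mathrm{Greg}^V$.

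**Theorem 5.2.** *Let $P\cong R\circ(I\oplus X)$ be left free over $R$. Let $C'\subset C$ be coalgebras of dimensions $m\leq n$, with $n\geq1$. Then there is an isomorphism of left $C'\otimes_RP$-modules*
$$C\otimes_RP\cong(C'\otimes_RP)\circ\bigl(I\oplus(n-m)T\bigr),\qquad T=X\circ\mathcal F\bigl((n-1)X\bigr).$$
*If $R$ and $P$ are Koszul, then $C\otimes_RP$ is Koszul, and the species of its Koszul dual cooperad is $R^{\text{¡}}\oplus C\otimes(P^{\text{¡}}/R^{\text{¡}})$.*

*Proof.* Choose models $\mathsf B=(\mathcal F(W),d)\subset\mathsf P=(\mathcal F(W\oplus U),d)$ of $R\to P$.

*The quasi-free operad.* Put $\mathsf A_C=\mathcal F(W\oplus(C\otimes U))$. Let $\lambda:\mathsf P\to(\mathsf A_C)^C$ be the morphism of graded operads that sends $w$ to $1\otimes w$, and sends $u$ to the linear map $c\mapsto c\otimes u$. Keep the differential on $W$, and set
$$d(c\otimes u)=\lambda(du)(c).$$
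Explicitly, if a tree of $du$ has $k$ vertices in $U$, one distributes over them the $k$ factors of the iterated coproduct of $c$. For $k=0$ one applies the counit.

The derivations $d\lambda$ and $\lambda d$ agree on generators, hence everywhere, and so $d^2=0$. The operad $\mathsf A_C$ satisfies the dg version of Definition 5.1. Therefore $H_0\mathsf A_C=C\otimes_RP$.

*The root complexes.* We claim that $Z(\mathsf A_C/\mathsf A_{C'})$ is discrete, with homology $(n-m)T$. This can be checked after extending scalars, so we assume that $\Bbbk$ is algebraically closed.

Each grouplike element $g\in C$ gives a quasi-free suboperad $\mathsf A_g\cong\mathsf P$ of $\mathsf A_C$. Put
$$Z_g=Z(\mathsf A_g/\mathsf B)\circ_{\mathsf A_g}\mathsf A_C .$$
A composition series of the ideal of $C^*$ orthogonal to $C'$ gives a flag of subcoalgebras
$$C'=C_m\subset C_{m+1}\subset\dots\subset C_n=C,\qquad\dim C_j=j.$$
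Filter $Z(\mathsf A_C/\mathsf A_{C'})$ by the subcomplexes of trees whose root lies in $(C_j/C')\otimes U$.

Choose $c\in C_j\setminus C_{j-1}$. The comodule $C_j/C_{j-1}$ is one-dimensional, so there is a grouplike $g$ such that, for all $k\geq1$, the iterated coproduct of $c$ with $k$ factors is
$$c\otimes g^{\otimes(k-1)}\quad\text{modulo }C_{j-1}\otimes C^{\otimes(k-1)}.$$
Thus, in the $j$-th quotient, the differential of $c\otimes u$ is obtained as follows. Keep the trees of $du$ whose root is in $U$, label the root by $c$, and label the other $U$-vertices by $g$. This quotient is therefore isomorphic to $Z_g$. So $Z(\mathsf A_C/\mathsf A_{C'})$ is built from $n-m$ complexes of the form $Z_g$.

This applies in particular to $C'=\Bbbk g$. By Propositions 2.3 and 2.4, every $Z_g$ is discrete, and
$$H_0Z_g\cong X\circ\bigl(I\oplus H_0Z_{g_1}\oplus\dots\oplus H_0Z_{g_{n-1}}\bigr)$$
for some grouplike elements $g_1,\dots,g_{n-1}$ depending on $g$. By induction on the weight, every $H_0Z_g$ is isomorphic to the solution of $T\cong X\circ(I\oplus(n-1)T)$. This equation gives $I\oplus(n-1)T\cong\mathcal F((n-1)X)$, which proves the claim.

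*Conclusion.* We return to the original field. The claim for $C'=0$ and Proposition 2.3 show that $\mathsf A_C$ is discrete for every $C$. A second application of Proposition 2.3, to $\mathsf A_{C'}\subset\mathsf A_C$, gives the isomorphism. If $R$ and $P$ are Koszul, take $\mathsf B=\Omega R^{\text{¡}}$ and $\mathsf P=\Omega P^{\text{¡}}$. Then $\mathsf A_C$ is a linear model with the stated generators. ∎

**Remark 5.3.** Every operad is left free over $I$. So, for every Koszul operad $P$, the operad of $P$-algebras with a deformation of order $n-1$ is Koszul. It has the same underlying species as the coproduct of $n$ copies of $P$.

## 6. Necessity of left freeness

A particular fibered coproduct can be Koszul without any freeness, as quadratic monomial nonsymmetric operads show. We now prove that left freeness is nevertheless necessary for a Koszul extension to amalgamate well with all the left free ones.

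Let $R$ be a Koszul operad with generators $G$ and relations $\rho$. Let $G'$ be a copy of $G$. For a tree $t$ whose root is labeled by $G$, write $t'$ for the same tree with the label of its root replaced by its copy.

**Definition 6.1.** The operad $Q_R$ is generated by $G$, by $G'$, and by three binary operations $a,b,c$ of weight one without symmetries. Its relations are
$$\rho=0,\qquad\rho'=0,\qquad a\circ_1g=b\circ_1g'\quad(g\in G),\qquad c\circ_1b=0 .$$

This operad is quadratic, and it is binary if $R$ is. The idea is that a failure of left freeness in $P$ gives $b$ a kernel in $P\vee_RQ_R$. The last relation turns this kernel into a nonlinear syzygy.

**Proposition 6.2.** *The operad $Q_R$ is Koszul and left free over $R$.*

*Proof.* Let $\mathsf B=(\mathcal F(W),d)=\Omega R^{\text{¡}}$. Let $\mathsf A$ be obtained by adding the following generators:

- a copy $W'$ of $W$, and the operations $a,b,c$ in degree $0$;
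- a copy $h(W)$ of $W\cdot I$, with degree and weight raised by one, so that $h(w)$ has one more input than $w$;
- a ternary operation $r$ without symmetries, of degree $1$ and weight $2$.

For a tree $t$ with root $w\in W$, let $h(t)$ be the tree with root $h(w)$, the same branches, and one extra leaf. Set
$$dw'=(dw)',\qquad dh(w)=a\circ_1w-b\circ_1w'-h(dw),\qquad dr=c\circ_1b .$$
The Leibniz rule gives $dh(t)=a\circ_1t-b\circ_1t'-h(dt)$ for every such tree $t$, so $d^2=0$. The generators of degree $j$ have weight $j+1$, and $H_0\mathsf A=Q_R$.

According to the label of the root, the complex $\bar{\mathsf A}$ is a direct sum of four complexes.

- The root is in $W$. This is $M=\bar{\mathsf B}\circ_{\mathsf B}\mathsf A$.
- The root is in $W'$. This is a complex $M'\cong M$.
- The root is $a$, $b$, or in $h(W)$. This is the cone $L$ of
$$M\cdot\mathsf A\to(\mathsf A\cdot\mathsf A)\oplus(\mathsf A\cdot\mathsf A),\qquad t\otimes y\mapsto(t\otimes y,\,-t'\otimes y).$$
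- The root is $c$ or $r$. This is the cone $L'$ of
$$\beta\cdot\mathrm{id}:\mathsf A\cdot\mathsf A\cdot\mathsf A\to\mathsf A\cdot\mathsf A,\qquad\text{where }\beta(x\otimes y)=b(x,y).$$

In particular, $Z(\mathsf A/\mathsf B)=M'\oplus L\oplus L'$ is a direct summand of $\mathsf A$.

Since $M$ is a direct summand of $\mathsf A$, the first component of the map defining $L$ is split injective. So $L$ is quasi-isomorphic to the cokernel of that map, which is
$$\bigl((\mathsf A/M)\cdot\mathsf A\bigr)\oplus(\mathsf A\cdot\mathsf A),$$
with weights raised by one. Under this quasi-isomorphism, $\beta$ becomes the inclusion of the second summand. Hence $\beta$ is injective on homology.

Assume that $\mathsf A$ is discrete in weights less than $n$. Then so is $Z(\mathsf A/\mathsf B)$, and Lemma 2.2 shows that $M$ and $M'$ are discrete in weight $n$. The description of $L$ shows that it is discrete in weight $n$. In weight $n$, the complex $L'$ is the cone of a map between discrete complexes that is injective on homology, so it is discrete too.

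By induction, $\mathsf A$ and $Z(\mathsf A/\mathsf B)$ are discrete. We conclude by (M2) and Proposition 2.3. ∎

**Theorem 6.3.** *Let $R\to P$ be a morphism of Koszul operads that is injective in weight one. The following are equivalent.*

1. *The operad $P$ is left free over $R$.*
2. *The operad $P\vee_RQ$ is Koszul for every Koszul operad $Q$ that is left free over $R$.*
3. *The operad $P\vee_RQ_R$ is Koszul.*

*Proof.* Theorem 4.1 gives (1)⇒(2), and Proposition 6.2 gives (2)⇒(3).

Assume that $S=P\vee_RQ_R$ is Koszul. Its species of generators $V_1$ consists of the generators of $P$, of $G'$, and of $a,b,c$. Its species of relations $V_2$ consists of the relations of $P$ and of the last three families in Definition 6.1.

We first show that the map $\beta:S\cdot S\to S$ given by $\beta(x\otimes y)=b(x,y)$ is injective. It is injective in weight zero. It is also injective in weight one, because no nonzero element of $V_2$ consists only of trees with root $b$. Indeed, such trees only occur in $a\circ_1g-b\circ_1g'$, and $G$ injects into the generators of $P$.

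By (M3), the kernel of $V_2\circ S\to V_1\circ S$ is generated, as a right module, by elements of weight three. The only relation involving $c$ is $c\circ_1b$. So this morphism has as a direct summand
$$\beta\cdot\mathrm{id}:S\cdot S\cdot S\longrightarrow S\cdot S,$$
with the weights of the source raised by two. The kernel of this summand is generated in weight three, where we have just seen that it vanishes. It is therefore zero, and $\beta$ is injective.

Now put $N=\bar R\circ_RP$, and let $\mu:N\to P$ be the action. By (M3) for $R$, the right $P$-module $N$ is generated by $G$ with relations $\rho$. So $g\mapsto g'$ defines a morphism of right $P$-modules $N\to S$, which we write $\kappa\mapsto\kappa'$.

This morphism is injective. To see this, make $P\oplus N$ an operad by using the composition of $P$ and its right action on $N$, and by declaring zero every insertion of an element of $N$ into an element of positive weight. Sending $a,b,c$ to $0$ and $g'$ to $g\in N$ defines a morphism $S\to P\oplus N$. It maps $\kappa'$ to $\kappa$.

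Finally, the relation $a\circ_1g=b\circ_1g'$ gives
$$a\circ_1\mu(\kappa)=b\circ_1\kappa'\qquad\text{for all }\kappa\in N.$$
If $\mu(\kappa)=0$, then $\kappa'=0$ by the injectivity of $\beta$, and so $\kappa=0$. Thus $\mu$ is injective, and $P$ is left free by Lemma 1.1. ∎

## 7. Explicit generators for pre-Lie products

Put $P_n=\bigvee^n_{\mathrm{Lie}}\mathrm{PreLie}$, with $P_0=\mathrm{Lie}$. Let $Y=\mathrm{CycLie}$ be the species underlying the cyclic operad $\mathrm{Lie}$. Dotsenko [9] proved the conjecture of Chapoton that $\mathrm{PreLie}\cong\mathrm{Lie}\circ\mathcal F(Y)$ as a left $\mathrm{Lie}$-module.

**Proposition 7.1.** *For $0\leq m\leq n$ with $n\geq1$, there is an isomorphism of left $P_m$-modules*
$$P_n\cong P_m\circ\bigl(I\oplus(n-m)\,Y\circ\mathcal F(nY)\bigr).$$
*In particular $P_n\cong\mathrm{Lie}\circ\mathcal F(nY)$. The same formula holds for any inclusion of coalgebras of dimensions $m\leq n$.*

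*Proof.* Apply Theorem 5.2 with $X=Y\circ\mathcal F(Y)$. Put $F=\mathcal F((n-1)X)$ and $D=\mathcal F(Y)\circ F$, so that $T=Y\circ D$. We have
$$F=I\oplus(n-1)Y\circ D,\qquad D=F\oplus Y\circ D.$$
Hence $D=I\oplus nY\circ D$, which means that $D\cong\mathcal F(nY)$. ∎

The case $m=n-1$ is another form of the left generators computed in [11].

For the right generators we use two results of [11]. First, $P_{n+1}$ is a free right $P_n$-module for $n\geq1$. Second, its description by Greg trees gives
$$P_{n+1}\cong I\cdot E(P_{n+1})\oplus nE_{\geq2}(P_{n+1}).\tag{3}$$
Here $E$ is the species of sets, including the empty one, and $E_{\geq k}$ is the species of sets with at least $k$ elements.

Let $H_n$ be the species of rooted trees whose vertices carry disjoint sets of labels, each vertex being of one of three types:

- it carries at least two labels, and has any number of children;
- it carries one label, has at least one child, and has one of $n+1$ colors;
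- it carries no label, has at least two children, and has one of $n$ colors.

Equivalently, $H_n$ is the unique species vanishing in arities less than two such that
$$H_n\cong E_{\geq2}\cdot E(H_n)\ \oplus\ (n+1)\,I\cdot E_{\geq1}(H_n)\ \oplus\ nE_{\geq2}(H_n).\tag{4}$$

**Proposition 7.2.** *For $n\geq1$, there is an isomorphism of right $P_n$-modules $P_{n+1}\cong(I\oplus H_n)\circ P_n$.*

*Proof.* Write $P_{n+1}\cong(I\oplus H)\circ P_n$, where $H$ vanishes in arities less than two. We compute with cycle index series, which determine linear species in characteristic zero, and we write $t$ for the series of $I$.

By (3), the plethystic inverse of $P_{n+1}$ is
$$\gamma_{n+1}=\bigl((n+1)t+n\bigr)/E-n .$$
The same formula with $n=0$ gives the inverse of $\mathrm{PreLie}$. Hence $\gamma_{n+1}\circ(t+H)=\gamma_n$. Since $E(t+H)=E\cdot E(H)$, this equation reads
$$(n+1)(t+H)+n=\bigl(n+(n+1)t+E_{\geq2}\bigr)\cdot E(H).$$
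Subtracting $n+(n+1)t+nH$ from both sides gives (4). So $H\cong H_n$. ∎

For $n=1$, the right generators have dimensions $1,1,7,66$ in arities one to four. Composing with $\mathrm{PreLie}$ gives back the numbers $1,3,22,262$ of rooted Greg trees.

## References

1. M. Anel, A. Joyal. *Sweedler theory for (co)algebras and the bar-cobar constructions*. arXiv:1309.6952.
2. F. Baader, C. Tinelli. Deciding the word problem in the union of equational theories. *Inform. and Comput.* 178 (2002), 346–390.
3. J. Backelin, R. Fröberg. Koszul algebras, Veronese subrings and rings with linear resolutions. *Rev. Roumaine Math. Pures Appl.* 30 (1985), 85–97.
4. F. Bergeron, G. Labelle, P. Leroux. *Combinatorial Species and Tree-like Structures*. Cambridge University Press, 1998.
5. F. Chapoton. Free pre-Lie algebras are free as Lie algebras. *Canad. Math. Bull.* 53 (2010), 425–437.
6. P. M. Cohn. On the free product of associative rings. *Math. Z.* 71 (1959), 380–398.
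7. A. Conca, N. V. Trung, G. Valla. Koszul property for points in projective spaces. *Math. Scand.* 89 (2001), 201–216.
8. W. Dicks. Mayer–Vietoris presentations over colimits of rings. *Proc. London Math. Soc.* 34 (1977), 557–576.
9. V. Dotsenko. *Fine structures inside the PreLie operad revisited*. arXiv:2306.08425.
10. V. Dotsenko, U. Umirbaev. *An effective criterion for Nielsen–Schreier varieties*. arXiv:2205.05364.
11. P. Laubie. *Combinatorics of pre-Lie products sharing a Lie bracket*. arXiv:2309.05552.
12. J.-L. Loday, M. Ronco. Hopf algebra of the planar binary trees. *Adv. Math.* 139 (1998), 293–309.
13. J.-L. Loday, B. Vallette. *Algebraic Operads*. Springer, 2012.
14. O. Schreier. Die Untergruppen der freien Gruppen. *Abh. Math. Sem. Univ. Hamburg* 5 (1927), 161–183.
15. B. Vallette. Homology of generalized partition posets. *J. Pure Appl. Algebra* 208 (2007), 699–725.
16. J. H. C. Whitehead. On the asphericity of regions in a 3-sphere. *Fund. Math.* 32 (1939), 149–166.
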